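\documentclass[english]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{babel}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\eqdef}{\stackrel{\rm def}{=}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Fer}{\mathrm{Fer}}
\newcommand{\GCD}{\mathrm{GCD}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\hM}{\widehat M}

\title{Refined Gelfand models for all the groups $G(r,p,q,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reflection groups, Gelfand models, Robinson-Schensted correspondence, monomial representations.}

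\begin{document}

\begin{abstract}
Caselli and Fulci proved that the involution model of the wreath product $G(r,n)$ decomposes according to the Robinson-Schensted correspondence, and later extended this to the groups $G(r,p,q,n)$ with $\GCD(p,n)\leq 2$. We remove the hypothesis on $\GCD(p,n)$. For every $G(r,p,q,n)$ we define a Gelfand model by generators and relations, decompose it by means of the projective Robinson-Schensted correspondence, and give a basis which is compatible with the single shapes. In general the relations cannot be avoided. We determine exactly when the module spanned by the symmetric matrices can be completed to a monomial Gelfand model, and we prove that for $n\geq 66p$ the group $G(r,p,n)$ has a monomial Gelfand model if and only if $\GCD(p,n)\leq 2$.
\end{abstract}

\maketitle

\section{Introduction}

A complex representation of a finite group is a \emph{Gelfand model} if it contains each irreducible representation exactly once. It is \emph{monomial} if it has a basis which the group permutes up to scalars. Caselli \cite{Ca2} found a monomial Gelfand model for the wreath product $G(r,n)$, with a basis $\{C_u\}$ indexed by the symmetric matrices of the group. The main theorem of Caselli and Fulci \cite{CF1} says that the $C_u$, for $u$ in one $S_n$-conjugacy class, span the sum of the irreducible representations indexed by the Robinson-Schensted shapes of that class. For $r=1$ this goes back to \cite{IRS}.

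The natural setting for this result is the family of projective reflection groups $G=G(r,p,q,n)$ of \cite{Ca1}, which contains the complex reflection groups $G(r,p,n)=G(r,p,1,n)$. Both the model and its decomposition are known when $\GCD(p,n)\leq 2$ (see \cite{Ca2,CF2}). For larger values of $\GCD(p,n)$ the standard constructions fail for $G(r,p,n)$: there are too few absolute involutions \cite{Ca2}, there is no generalized involution model \cite{Mar}, and the polynomial model has multiplicities \cite{GM}. A model for general complex reflection groups was asked for in \cite[Question 7.2]{APR}.

In this paper we treat all values of the parameters. Let $D$ be the set of the elements of the dual group $G^*=G(r,q,p,n)$ whose two tableaux, under the projective Robinson-Schensted correspondence, coincide. By \cite[Proposition 4.1]{Ca2}, $|D|$ is the dimension of a Gelfand model of $G$. The two multitableaux of a lift of $v\in D$ differ by a cyclic shift $t\in\mathbb Z_p$, which we call the \emph{twist} of $v$. We divide $D$ into \emph{classes} according to the twist and to the sizes and numbers of odd columns of the diagrams in the shape $\Sh(v)$. The classes of twist $0$ are the $S_n$-conjugacy classes of symmetric elements. Our model has the following form (details are given in \S\ref{NotPre} and \S\ref{full}).
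\begin{itemize}
\item $M=\bigoplus_{t\in \mathbb Z_p}M^t$, and each $M^t$ is spanned by symbols $C_u$, where $u$ is a symmetric matrix in $G(r,q,n)$.
\item The group acts on the symbols by Caselli's formula for $G(r,n)$.
\item In $M^t$ the symbols satisfy two families of linear relations. The first one identifies $C_{\zeta_pu}$ with a multiple of $C_u$. The second one, which is empty for $t=0$, equates two signed sums of $S_n$-conjugates of $u$.
\end{itemize}
Each class $c$ determines a submodule $M(c)$, spanned by some of the symbols. The irreducible representations of $G$ are written $\rho^j_{[\lambda]}$, where $[\lambda]$ is an $r$-tuple of Ferrers diagrams taken up to shift and $j$ distinguishes the split constituents. Finally, $b$ is the permutation of $\mathbb Z_p$ constructed in Lemma \ref{digit}.

\begin{thm}\label{mainth}
For every group $G=G(r,p,q,n)$ the module $M$ is a Gelfand model, and $M=\bigoplus_cM(c)$. If $c$ is a class of twist $t$, then
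$$M(c)\cong\bigoplus_{[\lambda]\in \Sh(c)}\rho^{\,b(t)}_{[\lambda]}.$$
Moreover, $M(c)$ has an explicit basis $\{F_v:v\in c\}$ such that, for every lower ideal $\Lambda$ of $\Sh(c)$ in the dominance order, the $F_v$ with $\Sh(v)\in\Lambda$ span the submodule $\bigoplus_{[\lambda]\in\Lambda}\rho^{\,b(t)}_{[\lambda]}$.
\end{thm}

For $p=q=1$ the displayed formula is the theorem of \cite{CF1}. For $\GCD(p,n)\leq2$, $M^0$ is the symmetric submodule of \cite{Ca2,CF2}, and so $M^+\eqdef\bigoplus_{t\neq0}M^t$ is isomorphic to the antisymmetric one.

The module $M^0$ is always monomial, and one would like the whole model to be monomial too. Our other two results show that this is usually impossible. Let $d=d(G)$ be the least divisor of $\GCD(p,n)$ which is greater than $2$, where multiples of $4$ are disregarded if $r\equiv p\equiv q\equiv n\equiv 4 \bmod 8$. If there is no such divisor we let $d=\infty$; by \cite[Theorem 4.5]{Ca2} this happens exactly for the involutory groups. Otherwise $d$ is $4$ or an odd prime.

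\begin{thm}\label{completion}
There is a monomial $G$-module $R$ such that $M^0\oplus R$ is a Gelfand model if and only if $n\leq 4d$.
\end{thm}

So, for example, the non-involutory groups $G(3,3,12)$ and $G(4,4,16)$ have monomial Gelfand models. For large $n$ nothing is gained by giving up $M^0$.

\begin{thm}\label{nomonomial}
If $n\geq 66d$, then $G$ has no monomial Gelfand model. In particular, for $n\geq 66p$, the group $G(r,p,n)$ has a monomial Gelfand model if and only if $\GCD(p,n)\leq 2$.
\end{thm}

The nonexistence results of \cite{Mar,CM} concern linear characters of twisted centralizers, while Theorem \ref{nomonomial} allows linear characters of arbitrary subgroups.

The plan of the paper is the following. Notation and known results are collected in \S\ref{NotPre}. In \S\ref{parz} we construct the basis in the case of wreath products, obtaining also a short proof of the theorem of \cite{CF1}. In \S\ref{full} we define $M$ and prove Theorem \ref{mainth}. In \S\ref{tools} we reduce questions on monomial modules to the groups $S_m\wr C_d$. Theorems \ref{completion} and \ref{nomonomial} are proved in \S\ref{compl} and \S\ref{general}.

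One question is left open. For $5d\leq n\leq 65d$ we do not decide whether $G$ has a monomial Gelfand model of a form different from the one excluded by Theorem \ref{completion}. The number $66$ comes from a classification theorem of Turek \cite{Tu}, which is used only in \S\ref{general}.

\section{Notation and prerequisites}\label{NotPre}

We let $[n]\eqdef\{1,\ldots,n\}$, $\mathbb Z_r\eqdef\mathbb Z/r\mathbb Z$ and $\zeta_r\eqdef e^{2\pi i/r}$. The symbol $\odot$ denotes the external tensor product, and $\lambda'$ is the conjugate of a partition $\lambda$.

An element $g\in G(r,n)$ is a matrix acting by $ge_i=\zeta_r^{z_i(g)}e_{|g|(i)}$, where $|g|\in S_n$ and $z_i(g)\in\mathbb Z_r$ is the \emph{color} of $i$. We let $z(g)\eqdef\sum_i z_i(g)$. Throughout, $n\geq 1$, the integers $p$ and $q$ divide $r$, and $pq$ divides $rn$. The group $G(r,p,n)$ is given by the condition $z(g)\equiv0\bmod p$, and $G=G(r,p,q,n)$ is its quotient by the scalar subgroup $\langle\zeta_q\rangle$.

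Let $\Fer(r,n)$ be the set of $r$-tuples $\lambda=(\lambda^{(0)},\ldots,\lambda^{(r-1)})$ of Ferrers diagrams with $n$ boxes in all. It indexes the irreducible representations $\rho_\lambda$ of $G(r,n)$ as follows (see \cite[Chapter 4]{JK}). For $a\in\mathbb Z_r^n$, the \emph{weight space} $U_a$ of a module $U$ is the subspace where each diagonal matrix $g$ acts by $\zeta_r^{\sum a_iz_i(g)}$. It is a module for the stabilizer $S_a$ of $a$ in $S_n$. If each color $j$ occurs $|\lambda^{(j)}|$ times in $a$, then $(\rho_\lambda)_a$ is the external product of the Specht modules of shapes $\lambda^{(0)},\ldots,\lambda^{(r-1)}$. Otherwise it is zero.

We denote by $\theta$ the cyclic shift by $r/p$ places, $(\theta\lambda)^{(j+r/p)}=\lambda^{(j)}$, both on $\Fer(r,n)$ and on standard multitableaux. This gives an action of $\mathbb Z_p$, which is free on multitableaux. Let $[\lambda]$ be the orbit of $\lambda$ and $s(\lambda)$ be the order of its stabilizer. The set
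$$\Fer_q\eqdef\Big\{\lambda\in\Fer(r,n):\sum_j j|\lambda^{(j)}|\equiv0\bmod q\Big\}$$
is stable under $\theta$. Clifford theory gives the following (see \cite[\S2]{CF2}).

\begin{prop}\label{clifford}
The restriction of $\rho_\lambda$ to $G(r,p,n)$ depends only on $[\lambda]$ and is the sum of $s(\lambda)$ pairwise non-isomorphic irreducible representations. As $[\lambda]$ runs through the orbits in $\Fer_q$, every irreducible representation of $G$ is obtained exactly once.
\end{prop}

We write $\mu\trianglelefteq\lambda$ if, for all $j$, $\mu^{(j)}$ has the same size as $\lambda^{(j)}$ and is dominated by it. We write $[\mu]\trianglelefteq[\lambda]$ if this holds for some representatives. This is a partial order, because $\theta$ is an order automorphism of finite order.

The generalized Robinson-Schensted correspondence \cite{SW} applies the classical one separately to the letters of each color. It is a bijection $g\mapsto[P(g),Q(g)]$ from $G(r,n)$ to the pairs of standard multitableaux of a common shape $\Sh(g)$, and $\zeta_pg\mapsto[\theta P(g),\theta Q(g)]$. We have $g\in G(r,q,n)$ if and only if $\Sh(g)\in\Fer_q$, and $g$ is a symmetric matrix if and only if $P(g)=Q(g)$.

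The \emph{type} of $\lambda$ is the list of the sizes and of the numbers of odd columns of $\lambda^{(0)},\ldots,\lambda^{(r-1)}$. If $u$ is symmetric of shape $\lambda$, the number of fixed points of $|u|$ of color $j$ is the number of odd columns of $\lambda^{(j)}$, by a theorem of Sch\"utzenberger (see \cite[Exercise 7.28]{Sta}). So two symmetric matrices are $S_n$-conjugate if and only if their shapes have the same type.

We can now make precise the definitions of the introduction. The set $D$ consists of the $v\in G^*=G(r,q,n)/\langle\zeta_p\rangle$ having a lift $\tilde v$ such that $Q(\tilde v)=\theta^tP(\tilde v)$ for some $t\in\mathbb Z_p$. This $t$ is unique and does not depend on the lift; it is the \emph{twist} of $v$. We let $\Sh(v)\eqdef[\Sh(\tilde v)]$. Two elements of $D$ are in the same \emph{class} if they have the same twist and have lifts whose shapes are of the same type. The set of the shapes of a class $c$ is denoted by $\Sh(c)$. The map $v\mapsto P(\tilde v)$ gives a bijection
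\begin{equation}\label{bij}
\{v\in D\textrm{ of twist }t\}\longleftrightarrow
\left\{\begin{array}{c}\theta\textrm{-orbits of standard multitableaux}\\ \textrm{of shape }\lambda\in\Fer_q\textrm{ with }\theta^t\lambda=\lambda\end{array}\right\}.
\end{equation}

For $g,u\in G(r,n)$, with $u$ symmetric, let $\langle g,u\rangle\eqdef\sum_iz_i(g)z_i(u)$, and let $\inv_u(g)$ be the number of pairs $i<j$ such that $|u|(i)=j$ and $|g|(i)>|g|(j)$.

\begin{thm}[{\cite[\S3]{Ca2}}]\label{caselli}
Let $\hM$ be the vector space with a basis $\{C_u\}$ indexed by the symmetric matrices in $G(r,n)$. The formula
$$\varrho(g)C_u\eqdef\zeta_r^{\langle g,u\rangle}(-1)^{\inv_u(g)}C_{|g|u|g|^{-1}}$$
makes $\hM$ a Gelfand model for $G(r,n)$.
\end{thm}

We let $\hM_\lambda$ be the submodule of $\hM$ isomorphic to $\rho_\lambda$. The next lemma will be used to distribute the split representations among the twists.

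\begin{lem}\label{digit}
There is a permutation $b$ of $\mathbb Z_p$, with $b(0)=0$, such that for every $s\mid p$ the subgroup of order $s$ is mapped onto a complete system of residues modulo $s$.
\end{lem}
\begin{proof}
By the Chinese remainder theorem we may assume that $p=\ell^k$, with $\ell$ prime. Let $b$ reverse the $k$ digits in base $\ell$. Then the multiples of $\ell^{k-j}$ are mapped onto $\{0,\ldots,\ell^j-1\}$.
\end{proof}

\section{A partial result: the case of wreath products}\label{parz}

Let $P$ be a standard multitableau of shape $\lambda$, and let $a_i$ be the index of the tableau containing $i$. Let $u_P$ be the symmetric matrix with colors $a_1,\ldots,a_n$ which exchanges, in each column of $P$, the first entry with the second, the third with the fourth, and so on. The last entry of an odd column is fixed. We let
$$F_P\eqdef\sum_{\pi}\sgn(\pi)\,\varrho(\pi)C_{u_P}\in\hM_a,$$
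where $\pi\in S_n$ runs through the permutations preserving every column of $P$. Up to a scalar, $F_P$ is a product of Pfaffians, one for each column. For $r=1$ these products are a multilinear version of the standard monomials of De Concini and Procesi \cite{DP}.

\begin{prop}\label{pfaff}
We have $F_P\in\bigoplus_{\mu\trianglelefteq\lambda}\hM_\mu$. If $E_P$ is the component of $F_P$ in $\hM_\lambda$, then the $E_P$, for $P$ standard of shape $\lambda$, form a basis of $\hM_\lambda$.
\end{prop}
\begin{proof}
The column group of $P$ acts on $F_P$ by the sign character, so the first statement follows from Young's rule.

We show that $E_P\neq0$. Let $R(i)$ be the number of the row of $P$ containing $i$. Take indeterminates $y_h$ and $x_{h,k}$, subject only to $x_{h,k}=-x_{k,h}$, and define a linear map $\phi$ on $\hM_a$ by
$$\phi(C_u)\eqdef\prod_{i<j,\ |u|(i)=j}x_{R(i),R(j)}\prod_{|u|(i)=i}y_{R(i)}.$$
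For $\pi\in S_a$, the polynomial $\phi(\varrho(\pi)C_u)$ is given by the same formula with $R\circ\pi$ in place of $R$. Hence $\phi$ is invariant under the row group of $P$, and by Young's rule it vanishes on $(\hM_\mu)_a$ unless $\mu\trianglerighteq\lambda$. So $\phi(E_P)=\phi(F_P)$. Now $\phi(F_P)$ is a product over the columns of $P$, and a column of length $\ell$ contributes
$$\sum_{\pi\in S_\ell}\sgn(\pi)\,x_{\pi(1),\pi(2)}x_{\pi(3),\pi(4)}\cdots,$$
where the last factor is $y_{\pi(\ell)}$ if $\ell$ is odd. The monomial given by $\pi=1$ has coefficient $2^{\lfloor \ell/2\rfloor}\lfloor \ell/2\rfloor!$ in this sum. Therefore $\phi(E_P)\neq0$.

In the product of Specht modules $(\hM_\lambda)_a$, the only vectors on which the column group acts by the sign are the multiples of the polytabloid of $P$. The result follows, since the standard polytabloids form a basis of each weight space.
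\end{proof}

\begin{cor}[Caselli and Fulci \cite{CF1}]\label{CF}
The $C_u$ such that $\Sh(u)$ has a given type span the sum of the $\hM_\lambda$ with $\lambda$ of that type.
\end{cor}
\begin{proof}
These spans are submodules, and $\hM$ is their direct sum. The shape of $u_P$ has the same type as $\lambda$, so the corresponding span contains $F_P$. Since $\hM$ is multiplicity-free and $E_P\neq0$, it contains $\hM_\lambda$.
\end{proof}

\section{$G(r,p,q,n)$: the model and its decomposition}\label{full}

We need two kinds of operators on $\hM$. The first one is the shift $\theta C_u\eqdef C_{\zeta_pu}$, which is the usual tool in the Clifford theory of $G(r,p,n)$. It satisfies $\theta^p=1$ and
\begin{equation}\label{comm}
\varrho(g)\,\theta=\zeta_p^{z(g)}\,\theta\,\varrho(g)\qquad\textrm{for all }g\in G(r,n).
\end{equation}
For the second one, let $x$ be an indeterminate and $j\in\mathbb Z_r$, and set
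$$\Omega_j(x)C_u\eqdef\sum_{\pi}x^{\cyc(\pi)}(-1)^{\inv_u(\pi)}C_{\pi u\pi^{-1}}.$$
Here $\pi$ runs through the permutations of the set $\{i:z_i(u)=j\}$, and $\cyc(\pi)$ is the number of cycles of $\pi$ on this set.

For $t\in\mathbb Z_p$, we define $M^t$ as the space spanned by the $C_u$, with $u\in G(r,q,n)$ symmetric, modulo the relations
\begin{align}
C_{\zeta_pu}&=\zeta_p^{\,b(t)}C_u,\label{R1}\\
\Omega_j(x)C_u&=\Omega_{j+tr/p}(x)C_u\qquad\textrm{for all }j\in\mathbb Z_r.\label{R2}
\end{align}
In \eqref{R2} we equate the coefficients of each power of $x$. We let $M\eqdef\bigoplus_tM^t$. If $c$ is a class of twist $t$, we let $M(c)$ be the span in $M^t$ of the $C_u$ such that $\Sh(u)$ has the same type as the shape of some lift of an element of $c$. For $v\in c$ we let $F_v$ be the image of $F_{P(\tilde v)}$ in $M(c)$. Since $\theta F_P=F_{\theta P}$, a different lift $\tilde v$ only changes $F_v$ by a root of unity.

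\begin{lem}\label{omega}
We have $\theta\hM_\lambda=\hM_{\theta\lambda}$. The relations \eqref{R2} span the sum of the $\hM_\lambda$ such that $\lambda\in\Fer_q$ and $\theta^t\lambda\neq\lambda$.
\end{lem}
\begin{proof}
By a theorem of Jucys \cite{Ju}, the central element $\sum_{\pi\in S_k}x^{\cyc(\pi)}\pi$ acts on the Specht module of shape $\kappa$ by the scalar $\prod_{(i,i')\in\kappa}(x+i'-i)$. This polynomial determines the lengths of the diagonals of $\kappa$, and hence $\kappa$. Looking at each weight space, we see that $\Omega_j(x)$ acts on $\hM_\lambda$ by the polynomial of $\lambda^{(j)}$. This proves the second statement. It also shows that the $\hM_\lambda$ are the joint eigenspaces of the $\Omega_j(x)$, so the first statement follows from $\Omega_{j+r/p}(x)\,\theta=\theta\,\Omega_j(x)$.
\end{proof}

By Lemma \ref{omega} and \eqref{comm}, $\varrho$ induces an action of $G(r,p,n)$ on $M^t$. The scalar $\zeta_q$ acts trivially, so $M^t$ is a $G$-module. For $j\in\mathbb Z_p$ we let
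$$\hM_{[\lambda]}\eqdef\bigoplus_{\mu\in[\lambda]}\hM_\mu,\qquad \rho^j_{[\lambda]}\eqdef\hM_{[\lambda]}\big/(\theta-\zeta_p^j)\hM_{[\lambda]}.$$

\begin{lem}\label{split}
Up to isomorphism, $\rho^j_{[\lambda]}$ depends only on $j$ modulo $s=s(\lambda)$. The modules $\rho^0_{[\lambda]},\ldots,\rho^{s-1}_{[\lambda]}$ are the $s$ irreducible constituents of the restriction of $\rho_\lambda$ to $G(r,p,n)$.
\end{lem}
\begin{proof}
The operator $\theta$ permutes cyclically the $p/s$ summands of $\hM_{[\lambda]}$. So $\rho^j_{[\lambda]}$ is isomorphic to the $\zeta_s^j$-eigenspace of $\theta^{p/s}$ on $\hM_\lambda$. By \eqref{comm}, the $s$ eigenspaces are $G(r,p,n)$-submodules, and an element $g$ with $z(g)=1$ permutes them cyclically. Hence all of them are nonzero, and Proposition \ref{clifford} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
By Lemma \ref{omega},
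$$M^t=\bigoplus_{[\lambda]\subseteq\Fer_q,\ \theta^t\lambda=\lambda}\rho^{\,b(t)}_{[\lambda]}.$$
For a fixed $\lambda$, the $t$ such that $\theta^t\lambda=\lambda$ form the subgroup of order $s(\lambda)$ of $\mathbb Z_p$. By Lemmas \ref{digit} and \ref{split}, each constituent of the restriction of $\rho_\lambda$ occurs exactly once in $M$. So $M$ is a Gelfand model.

Let $c$ be a class of twist $t$. By Corollary \ref{CF}, $M(c)$ is the sum of the summands of $M^t$ whose type is, up to shift, the type of $c$. By \eqref{bij}, these are the summands with $[\lambda]\in\Sh(c)$, and every summand of $M^t$ arises from exactly one class. This proves both decompositions.

Now let $[\lambda]\in\Sh(c)$. The vectors $E_P$, for $P$ standard of shape in $[\lambda]$, form a basis of $\hM_{[\lambda]}$ which is freely permuted by $\theta$. Choosing one of them in each orbit we obtain a basis of $\rho^{\,b(t)}_{[\lambda]}$. By \eqref{bij}, this says that the $[\lambda]$-components of the $F_v$, for $v\in c$ of shape $[\lambda]$, form a basis of $\rho^{\,b(t)}_{[\lambda]}$. By Proposition \ref{pfaff} the other components of these $F_v$ have smaller shapes. The last statement follows by triangularity.
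\end{proof}

\begin{exa}
Let $G=G(3,3,3)$, so that $b(t)=t$. There are $54$ symmetric matrices in $G(3,3)$, and $\dim M^0=18$. For $t=1,2$ the relations \eqref{R2} kill all the symbols except those of the six diagonal matrices with three distinct colors, and $\dim M^t=2$. The total is $22$, in agreement with the degrees $1,1,2,2,2,2,3,3,3,3$ of the irreducible representations of $G$.
\end{exa}

\begin{exa}
Let $G=G(3,3,9)$, and let $c$ be the class of twist $1$ where each diagram has three boxes and one odd column. After imposing \eqref{R1} there are $15120$ symbols. The relations \eqref{R2} leave
$$M(c)\cong\rho^1_{[(2,1),(2,1),(2,1)]}\oplus\rho^1_{[(1^3),(1^3),(1^3)]},$$
which has dimension $4480+560=|c|$.
\end{exa}

\section{Some tools for the study of monomial modules}\label{tools}

Let $T$ be the diagonal subgroup of $G(r,p,n)=T\rtimes S_n$. Two weights give the same character of $T$ if and only if they differ by a constant vector whose entry is a multiple of $r/p$. For a $G$-module $U$, let $U[a]$ be the subspace where $T$ acts by the character given by $a$, and let $W_a$ be the stabilizer of this character in $S_n$. We call $a$ \emph{admissible} if $\sum a_i\equiv0\bmod q$. Only admissible weights occur in $G$-modules.

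Let $n_j$ be the number of entries of $a$ equal to $j$, and let $e=e(a)$ be the largest divisor of $p$ such that $n_{j+r/e}=n_j$ for all $j$. Then $e$ divides $n$, and
$$W_a\cong K\wr C_e,\qquad\textrm{where }K=S_{n_0}\times\cdots\times S_{n_{r/e-1}}.$$
A generator of the cyclic group $C_e$ sends the positions of color $j$ to those of color $j+r/e$, in increasing order. It produces no sign in Theorem \ref{caselli}. Therefore, if $M_K$ is a Gelfand model of $K$,
\begin{equation}\label{M0}
M^0[a]\cong M_K^{\odot e},\qquad\textrm{with $C_e$ permuting the factors.}
\end{equation}

\begin{lem}\label{little}
A $G$-module $U$ is a Gelfand model if and only if $U[a]$ is a Gelfand model of $W_a$ for every admissible $a$. It is monomial if and only if every $U[a]$ is a monomial $W_a$-module.
\end{lem}
\begin{proof}
The module $U$ is the direct sum of the $\Ind_{T\rtimes W_a}^{T\rtimes S_n}U[a]$, one for each $S_n$-orbit of characters of $T$. The first statement is then the method of little groups \cite[\S8.2]{Se}, and the ``if'' part of the second one is clear. Conversely, let $U$ be a direct sum of lines permuted by $G$. Since $T$ is abelian, the span of a $T$-orbit of lines is a multiplicity-free $T$-module, so it meets $U[a]$ in a space of dimension at most one. The space $U[a]$ is the direct sum of these intersections, and $W_a$ permutes them.
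\end{proof}

The computation in the next lemma is close to the proof of \cite[Theorem 4.5]{Ca2}.

\begin{lem}\label{weights}
If $a$ is admissible and $e(a)\geq3$, then $e(a)\geq d$. If $d<\infty$ and $m=n/d$, then there is an admissible $a$ with $e(a)=d$ and $K=S_m$.
\end{lem}
\begin{proof}
If $n_{j+r/e}=n_j$ for all $j$, then
$$\sum_i a_i\equiv e\sum_{j<r/e}jn_j+\frac ne\cdot\frac{r(e-1)}2\mod r.$$
Suppose that $r\equiv p\equiv q\equiv n\equiv4\bmod 8$ and $4\mid e(a)$. The formula with $e=4$ gives $\sum a_i\equiv2\bmod4$, so $a$ is not admissible. Since $e(a)$ divides $\GCD(p,n)$, the first statement follows.

For the second one, let $a$ contain $m$ times each of the $d$ colors congruent to $j$ modulo $r/d$. Then $\sum a_i\equiv nj+mr(d-1)/2$. If $d$ is odd or $m$ is even we take $j=0$. Otherwise $d=4$, $m$ is odd, and the sum is $nj+r/2$ modulo $r$. If $8\mid r$ we take $j=r/8$. If not, then $r\equiv p\equiv n\equiv4\bmod 8$, so $4\nmid q$ by the definition of $d$. Hence $q$ divides $r/2$ and we take $j=0$.
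\end{proof}

We are thus led to the groups $W=S_m\wr C_d$, where $d$ is $4$ or an odd prime. We identify a partition with the corresponding irreducible character, and we write $\alpha{\uparrow}$ for the character of $S_m$ induced by a character $\alpha$ of a subgroup. The irreducible characters of the base group $B=S_m^d$ are the \emph{words} $w=(w_1,\ldots,w_d)$ whose \emph{letters} are partitions of $m$. Let $\st(w)$ be the order of the stabilizer of $w$ in $C_d$, and call $w$ \emph{periodic} if $\st(w)>1$. This means that $w$ is constant if $d$ is prime, and that $w_1=w_3$ and $w_2=w_4$ if $d=4$. Exactly $\st(w)$ irreducible characters of $W$ lie over $w$, and each one contains $w$ once. So
\begin{equation}\label{resB}
\textrm{a Gelfand model of $W$ restricts to }\sum_w\st(w)\,w\textrm{ on $B$.}
\end{equation}

For $N\leq B$ we let $L_i$ be the projection of $N$ to the $i$-th factor, and $N_i$ be the intersection of $N$ with that factor. Note that $N_i$ is normal in $L_i$.

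\begin{lem}\label{factor}
Let $\psi$ be a linear character of a subgroup $N$ of a finite group $K_1\times K_2$, and let $J\leq K_1$ contain the projection of $N$. Then
$$\Ind_N^{K_1\times K_2}\psi=\sum_\alpha\big(\Ind_J^{K_1}\alpha\big)\odot\Phi_\alpha,$$
where $\alpha$ runs through the irreducible constituents of $\Ind_{N\cap K_1}^J\psi$ and every $\Phi_\alpha$ is a nonzero character of $K_2$.
\end{lem}
\begin{proof}
Write $\Ind_N^{J\times K_2}\psi=\sum\alpha\odot\Phi_\alpha$, with $\alpha$ irreducible. By Mackey's formula, the restriction of this character to $J$ is a multiple of $\Ind_{N\cap K_1}^J\psi$. Now induce to $K_1\times K_2$.
\end{proof}

We will also use Scott's lemma \cite[p.~328]{Sc}. It says that if a subgroup of a direct product of nonabelian simple groups projects onto every factor, then the index set splits into blocks so that the subgroup is a direct product of full diagonal subgroups, one for each block.

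\section{Monomial completions of the symmetric submodule}\label{compl}

In this section we prove Theorem \ref{completion}. We let $V\eqdef(m-1,1)$. The value $V(g)$ is the number of fixed points of $g$ minus one.

\begin{lem}\label{standard}
Let $m\geq5$ and let $\alpha$ be a character of $L\leq S_m$. If $\alpha{\uparrow}$ is a nonzero multiple of $V$, then $L=S_m$.
\end{lem}
\begin{proof}
The group $L$ meets every conjugacy class where $V$ does not vanish. So it contains cycles of lengths $m$, $m-2$, $3$ and $2$, and in particular it is transitive. Suppose that it has a nontrivial system of blocks. A block containing a fixed point of the $(m-2)$-cycle is stable under this cycle. Since $m-2>m/2$, it consists of fixed points, so the blocks have size $2$. But a $3$-cycle preserves no partition into pairs. Hence $L$ is primitive, and since it contains a transposition it is $S_m$.
\end{proof}

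\begin{proof}[Proof of Theorem \ref{completion}]
By Theorem \ref{mainth}, we have to decide when $M^+$ is monomial.

Let $n\leq4d$. We apply Lemma \ref{little}, so let $a$ be admissible and $e=e(a)$. If $e=1$, then $M^+[a]=0$ by \eqref{M0}.

If $e=2$, then \eqref{M0} shows that $M^+[a]$ is the sum of the modules $U\odot U$, for $U$ an irreducible $K$-module, with the generator of $C_2$ acting as minus the flip. Every $U$ can be realized by real orthogonal matrices. So this module is isomorphic to the group algebra $\mathbb CK$, with $K\times K$ acting on the two sides and the generator of $C_2$ acting by $g\mapsto-g^{-1}$. This is monomial.

If $e\geq3$, then $n/e\leq4$ by Lemma \ref{weights}. So $K$ is a product of symmetric groups of degree at most $4$, and all the irreducible modules of its direct powers are monomial. Every irreducible module of $K\wr C_e$ is induced from a subgroup $K^{e/f}\wr C_f$, acting on $U^{\odot f}$ for some irreducible $K^{e/f}$-module $U$, where $C_f$ permutes the factors up to a linear character. Hence every module of $K\wr C_e$ is monomial. This proves that $M^+$ is monomial.

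\medskip

Now let $m=n/d\geq5$, and suppose that $M^+$ is monomial. By Lemmas \ref{little} and \ref{weights}, \eqref{M0} and \eqref{resB}, the character
$$\Psi\eqdef\sum_w(\st(w)-1)\,w$$
of $B$ is a sum of characters $\Phi=\Ind_N^B\psi$ with $\psi$ linear. We take such a decomposition with as many summands as possible. All the words in $\Psi$ are periodic.

Consider a summand $\Phi$ containing $(V,\ldots,V)$. Apply Lemma \ref{factor} to the $i$-th factor with $J=L_i$, and choose $\alpha$ so that $\alpha{\uparrow}\odot\Phi_\alpha$ contains this word. Changing one letter of a constant word destroys periodicity, so $\alpha{\uparrow}$ is a multiple of $V$. By Lemma \ref{standard}, $L_i=S_m$ and $\alpha=V$. If the normal subgroup $N_i$ contained $A_m$, then $\psi$ and $\alpha$ would be trivial on $A_m$. So $N_i=1$, for all $i$.

By Scott's lemma, the derived subgroup $N'$ is a product of full diagonal copies of $A_m$, on blocks $I\subseteq[d]$ with $|I|\geq2$. Every automorphism of $A_m$ extends to $S_m$, and $A_m$ has trivial centralizer in $S_m$. So the normalizer of $N'$ in $B$ is a product $\tilde N$ of full diagonal copies of $S_m$ on the same blocks. The character $\Ind_N^{\tilde N}\psi$ is trivial on $N'=\tilde N'$, and so it is a sum of linear characters. By the choice of the decomposition, $N=\tilde N$. Thus $\Phi=\bigodot_I\Phi_I$, where $\Phi_I$ is induced by a linear character of a diagonal copy of $S_m$.

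By Frobenius reciprocity, the letters of a word in $\Phi_I$ can be prescribed arbitrarily in all the positions of $I$ but one. If $|I|\geq3$, we can prescribe different letters in two positions, which we take to be opposite if $d=4$. This gives a word in $\Phi$ which is not periodic. So all the blocks have size $2$, and $d=4$. If the positions $1$ and $3$ were in different blocks, we could again prescribe different letters there. So the blocks are $\{1,3\}$ and $\{2,4\}$, and periodicity forces
$$\Phi=\sum_{\lambda,\mu\vdash m}(\lambda,\mu,\lambda,\mu).$$
The word $(V,V,V,V)$ occurs three times in $\Psi$, so there are three summands of this form. But the word $(V,(m),V,(m))$ occurs only once in $\Psi$, a contradiction.
\end{proof}

\section{The general case of monomial models}\label{general}

By Lemmas \ref{little} and \ref{weights}, the first statement of Theorem \ref{nomonomial} is a consequence of the following result. The second statement then follows from Theorem \ref{completion}, since $d\leq p$ whenever $d$ is finite.

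\begin{thm}\label{wreath}
If $m\geq66$ and $d$ is $4$ or an odd prime, then $S_m\wr C_d$ has no monomial Gelfand model.
\end{thm}

The idea is to find three partitions which the summands of such a model cannot tell apart, and to count the words in these three letters. We identify characters of symmetric groups with their Frobenius characteristics, and we use two classification results.

\begin{thm}[{Stembridge, see \cite[Theorem 3.1]{Ste}}]\label{stem}
If $\kappa$ has at least three distinct part sizes and $s_\kappa s_\beta$ is multiplicity-free, then $\beta$ is a single row or a single column, possibly empty.
\end{thm}

\begin{thm}[{Turek, see \cite[Theorem 1.2]{Tu}}]\label{turek}
Let $m\geq66$, and suppose that $L\leq S_m$ has an irreducible character $\alpha$ such that $\alpha{\uparrow}$ is multiplicity-free. Then, up to conjugation, $L$ has index at most $4$ in a naturally embedded subgroup of one of the forms
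$$S_l\times S_k,\quad S_l\times(S_k\wr S_2),\quad S_k\wr S_3,\quad S_l\times(S_2\wr S_h),\quad S_l\times X,$$
where $l\geq0$, $X$ has degree at most $9$, and the degrees of the factors add up to $m$.
\end{thm}

For $h\geq5$, the derived subgroup of $S_2\wr S_h$ is the perfect group $\mathcal E_h=\mathcal A_h\rtimes A_h$, where $\mathcal A_h$ consists of the even permutations in $S_2^h$. Every proper normal subgroup of $\mathcal E_h$ lies in $\mathcal A_h$, because $A_h$ is simple and $[A_h,\mathcal A_h]=\mathcal A_h$. A subgroup of index at most $4$ contains all the perfect subgroups of the ambient group. So a group $L$ as in Theorem \ref{turek} satisfies one of the following conditions:
\begin{itemize}
\item[(I)] $\Alt(\Delta)\leq L$ for some $\Delta\subseteq[m]$ with $|\Delta|\geq m/3$;
\item[(II)] (I) fails and, up to conjugation, $\mathcal E_h\leq L\leq S_l\times(S_2\wr S_h)$, with $l+2h=m$ and $l<m/3<h$.
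\end{itemize}

The four linear characters of $S_2\wr S_h$ induce to the following multiplicity-free characters of $S_{2h}$ (see \cite[I.5, Examples 5 and 9, and I.8, Example 6]{Mac}):
\begin{itemize}
\item $f_h\eqdef s_{(h)}[s_{(2)}]$, the sum of the $s_\mu$ such that $\mu$ has even rows;
\item $g_h\eqdef s_{(1^h)}[s_{(2)}]$, the sum of the $s_\mu$ with $\mu=(a_1+1,a_2+1,\ldots\,|\,a_1,a_2,\ldots)$ in Frobenius notation;
\item their conjugates $f'_h\eqdef s_{(h)}[s_{(1,1)}]$ and $g'_h\eqdef s_{(1^h)}[s_{(1,1)}]$.
\end{itemize}
The second statement in the next lemma is a special case of the classification in \cite{BBP}.

\begin{lem}\label{pleth}
Let $h\geq9$. Each of $f_h,g_h,f'_h,g'_h$ has a constituent with at least three distinct part sizes. If $\kappa$ is $(h-1,1)$ or its conjugate and $\nu\vdash2$, then $s_\kappa[s_\nu]$ is not multiplicity-free.
\end{lem}
\begin{proof}
By conjugation it is enough to consider $f_h$, $g_h$ and $\nu=(2)$. Take $\mu=(2h-6,4,2)$ in $f_h$ and $\mu=(h-4,3,1\,|\,h-5,2,0)$ in $g_h$. In both cases the first three parts are distinct. The two plethysms are $f_{h-1}s_{(2)}-f_h$ and $g_{h-1}s_{(2)}-g_h$. We can remove a horizontal strip of size $2$ from any of the three rows of the first $\mu$ and obtain a constituent of $f_{h-1}$. We can do the same with any of the three diagonal hooks of the second $\mu$ and obtain a constituent of $g_{h-1}$. So $s_\mu$ has multiplicity at least $3-1$.
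\end{proof}

\begin{lem}\label{isotypic}
Let $m\geq9$ and let $\alpha$ be an irreducible representation of $L\leq S_m$. If $\alpha{\uparrow}$ is a multiple of an irreducible representation, then $A_m\leq L$.
\end{lem}
\begin{proof}
The sum of all the transpositions acts on $\alpha{\uparrow}$ as a scalar, so it preserves the subspace indexed by the coset $L$. Hence, for every transposition $\tau\notin L$,
\begin{equation}\label{mates}
\sum_{\tau'}\alpha(\tau\tau')=0,
\end{equation}
where $\tau'$ runs through the transpositions in $\tau L$. In particular some $\tau'\neq\tau$ occurs. So, for all $i\neq j$, the group $L$ contains a transposition, a $3$-cycle or a double transposition sending $i$ to $j$. If $L$ is primitive, then $A_m\leq L$ by Jordan's theorems, since $m>8$ (see \cite[\S3.3]{DM}).

Otherwise, take $i$ and $j$ in different blocks of a nontrivial system. An element sending $i$ to $j$ moves two whole blocks, so the blocks have size $2$ and $L\leq S_2\wr S_h$, with $m=2h$. Let $i'$ and $j'$ be the partners of $i$ and $j$. For $\tau=(i,j)$ the only other term in \eqref{mates} is given by $\tau'=(i',j')$. So $(i,j)(i',j')$ lies in $L$ and acts as $-1$. These elements generate the Weyl group of type $D_h$, which has index $2$ in $S_2\wr S_h$. Hence $\alpha$ is linear and $\alpha{\uparrow}$ contains $g_h$ or $g'_h$. Both of these have more than one constituent, a contradiction.
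\end{proof}

From now on $m\geq66$, and we suppose that $W=S_m\wr C_d$ has a monomial Gelfand model. Its restriction to $B$ is a sum of characters $\Phi=\Ind_N^B\psi$, one for each $B$-orbit of basis lines. Here $H$ is the stabilizer in $W$ of a line in the orbit, $\psi$ is the character of $H$ on that line, and $N=H\cap B$. Let $\Gamma$ be the image of $H$ in $C_d$. The character $\Ind_H^{HB}\psi$ is multiplicity-free and restricts to $\Phi$. So the multiplicity of a word in $\Phi$ is at most the order of its stabilizer in $\Gamma$. In particular,
\begin{equation}\label{three}
\textrm{a word of multiplicity at least $3$ in $\Phi$ is constant.}
\end{equation}

\begin{lem}\label{mf}
Let $L_i\leq J\leq S_m$ and let $\alpha$ be an irreducible constituent of $\Ind_{N_i}^J\psi$. Then $\alpha{\uparrow}$ is multiplicity-free.
\end{lem}
\begin{proof}
By transitivity of induction we may assume $J=L_i$. Suppose that the letter $\lambda$ is repeated in $\alpha{\uparrow}$. In the notation of Lemma \ref{factor}, all the words of $\lambda\odot\Phi_\alpha$ are repeated in $\Phi$. So the unique subgroup $\langle\gamma\rangle$ of prime order of $C_d$ lies in $\Gamma$ and fixes all these words. Hence every word of $\Phi_\alpha$ has the letter $\lambda$ in position $j=\gamma(i)$.

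The character $\Phi_\alpha$ is induced from $L_j\times S_m^{d-2}$. So $L_j$ has an irreducible character which induces to a multiple of $\lambda$, and $A_m\leq L_j$ by Lemma \ref{isotypic}. An element of $H$ with image $\gamma$ normalizes $N$, so $L_i$ is conjugate to $L_j$ and $A_m\leq L_i$. But every irreducible character of $A_m$ or $S_m$ has multiplicity-free induction.
\end{proof}

Thus each $L_i$ satisfies (I) or (II), and we say accordingly that the position $i$ is of the \emph{first} or of the \emph{second kind}.

We now choose the three letters. Write $m=4k+\epsilon$ with $0\leq\epsilon\leq3$, and let $a=\lceil k/3\rceil$. Then $a\geq6$ and $4\leq k-2a\leq a$. For $i=0,1,2$, take the diagram $(a,a,k-2a-i,i)$, replace each box with a $2\times2$ square, and add $\epsilon$ boxes to the first row. Let $Y$ be the set of these three partitions of $m$. They have the same number of odd rows and the same number of odd columns, and
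\begin{equation}\label{Y}
\lambda'_1+3\leq\lambda_2\leq\lambda_1<m/3\qquad\textrm{for all }\lambda\in Y.
\end{equation}
In particular $\lambda'\notin Y$ if $\lambda\in Y$. In the next three statements we assume that $\Phi$ contains a word of $Y^d$.

\begin{lem}\label{second}
Let $i$ be of the second kind. Then $\mathcal E_h\leq N_i$, and the multiplicity in $\Phi$ of a word of $Y^d$ does not depend on its $i$-th letter.
\end{lem}
\begin{proof}
Let $J=S_l\times(S_2\wr S_h)$ and $F=N_i\cap\mathcal E_h$. Suppose that $F\neq\mathcal E_h$, so that $F\leq\mathcal A_h$. Extend $\psi|_F$ to a linear character $\varphi$ of $S_2^h$. One of the two characters of $S_2$ occurs in $\varphi$ on exactly $k\geq h/2>9$ factors. Let $A_k$ permute these factors, and consider the irreducible character $\eta$ of $\mathcal A_h\rtimes A_k$ given by $\varphi$ on $\mathcal A_h$ and by $(k-1,1)$ on $A_k$. It lies over $\psi|_F$. By Mackey's formula, some irreducible constituent $\alpha$ of $\Ind_{N_i}^J\psi$ lies over $\eta$.

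The only extensions of $\varphi|_{\mathcal A_h}$ to $S_2^h$ are $\varphi$ and $\varphi\cdot\sgn$. So $\alpha{\uparrow}=s_\beta\, s_\kappa[s_\nu]\,s_\tau[s_{\nu'}]$, where $\beta\vdash l$, $\nu\vdash2$, $\tau\vdash h-k$, and $\kappa$ is $(k-1,1)$ or its conjugate. This contradicts Lemmas \ref{pleth} and \ref{mf}. Hence $\mathcal E_h\leq N_i$.

Since $\mathcal E_h$ is perfect and normal in $J$, every constituent $\alpha$ of $\Ind_{N_i}^J\psi$ is trivial on it. So $\alpha{\uparrow}$ is the product of some $s_\beta$ with one of $f_h,f'_h,g_h,g'_h$. By Theorem \ref{stem} and Lemmas \ref{pleth} and \ref{mf}, $\beta$ is a row or a column. We now apply Pieri's rules.
\begin{itemize}
\item The constituents $\mu$ of $g_h$ and $g'_h$ satisfy $\mu_1\leq\mu'_1+1$. If $\lambda/\mu$ is a horizontal or a vertical strip, then $\lambda_2\leq\mu_1+1\leq\lambda'_1+2$. By \eqref{Y}, $s_\beta g_h$ and $s_\beta g'_h$ contain no element of $Y$.
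\item For $l\geq2$, $s_{(l)}f_h$ contains $s_{(m-2,2)}$ twice. So neither this product nor its conjugate $s_{(1^l)}f'_h$ can occur.
\item The products $s_{(1^l)}f_h$ and $s_{(l)}f'_h$ are the sums of all the $s_\lambda$ with exactly $l$ odd rows and with exactly $l$ odd columns, respectively.
\end{itemize}
In every case the three elements of $Y$ have the same multiplicity in $\alpha{\uparrow}$, and Lemma \ref{factor} completes the proof.
\end{proof}

\begin{lem}\label{first}
Let $i$ be of the first kind. There is an $L_i$-stable set $\Delta_i\subseteq[m]$, with $|\Delta_i|\geq m/3$ and complement $\Delta_i^c$, such that
$$\Alt(\Delta_i)\leq L_i,\qquad\Alt(\Delta_i^c)\leq N_i\leq\Sym(\Delta_i^c),$$
and $\psi$ is trivial on $\Alt(\Delta_i^c)$.
\end{lem}
\begin{proof}
Choose $\Delta$ maximal in (I). Two alternating groups of degree at least $3$ on overlapping sets generate the alternating group on the union. So the translates of $\Delta$ under $L_i$ are pairwise disjoint. Let $j\leq3$ be their number and $\Theta$ be the complement of their union. The product $A$ of the $j$ corresponding alternating groups is a minimal normal subgroup of $L_i$.

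If $A\leq N_i$, then $\psi$ is trivial on $A$, and the $i$-th letter of every word in $\Phi$ has a nonzero vector fixed by $\Alt(\Delta)$. Such a letter has a row or a column of length at least $|\Delta|$, which contradicts \eqref{Y}. So $A\cap N_i=1$. Hence $N_i$ centralizes $A$, and $N_i\leq\Sym(\Theta)$.

Let $J=(\Sym(\Delta)\wr S_j)\times\Sym(\Theta)$. Then $\Ind_{N_i}^J\psi$ is the external product of the regular character of the first factor and $\Ind_{N_i}^{\Sym(\Theta)}\psi$. Let $\beta$ be any constituent of the latter. Take distinct partitions $\kappa_1,\ldots,\kappa_j$ of $|\Delta|$, each with at least three distinct part sizes. By Lemma \ref{mf}, $s_{\kappa_1}\cdots s_{\kappa_j}s_\beta$ is multiplicity-free. Theorem \ref{stem} shows that $j=1$ and that $\beta$ is a row or a column. So $\Alt(\Theta)$ lies in the kernel of $\Ind_{N_i}^{\Sym(\Theta)}\psi$, and hence in the kernel of $\psi|_{N_i}$.
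\end{proof}

A \emph{matching} $\pi$ is a possibly empty set of disjoint pairs in $[d]$. We let $Y_\pi$ be the set of the words $w\in Y^d$ such that $w_i=w_j$ for all $\{i,j\}\in\pi$.

\begin{prop}\label{matching}
There is a matching $\pi$ such that the words of $Y^d$ occurring in $\Phi$ are exactly those of $Y_\pi$, and they all have the same multiplicity.
\end{prop}
\begin{proof}
Let $N^0$ be the product of the groups $\Alt(\Delta_i^c)$ over the positions of the first kind and of the groups $\mathcal E_h$ over those of the second kind. By Lemmas \ref{second} and \ref{first}, $N^0$ is a normal subgroup of $N$. Let $R=N\cap\prod\Alt(\Delta_i)$, the product being over the positions of the first kind. This is also normal in $N$. The quotient $N/RN^0$ embeds in a product of a $2$-group and of symmetric groups of degree less than $m/3$. So it has no composition factor $A_k$ with $k\geq m/3$.

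The image of $N$ in $\Sym(\Delta_i)$ contains $\Alt(\Delta_i)$, while that of $N^0$ is trivial. So the image of $R$ is nontrivial, and by normality it is $\Alt(\Delta_i)$. By Scott's lemma, $R$ is a product of full diagonal subgroups $R_I$, where the blocks $I$ partition the positions of the first kind. We have $|I|\geq2$, because $N_i\cap\Alt(\Delta_i)=1$.

Fix a block $I$. After a conjugation in $B$ we may assume that $\Delta_i=[k]$ for all $i\in I$, where $k\geq22$, and that $R_I$ is the plain diagonal copy of $A_k$. Let $l=m-k$. Since $N$ normalizes $R_I$, its projection to $S_m^I$ lies in $J=S_k\times S_l^I$, with $S_k$ embedded diagonally. The derived subgroup of $J$ lies in $N$, and $\psi$ is trivial on it. So, if we apply Lemma \ref{factor} with $K_1=S_m^I$, every $\alpha$ is linear. It is given by a linear character $\varepsilon$ of $S_k$ and by rows or columns $\beta_i\vdash l$, and
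\begin{equation}\label{diag}
\Ind_J^{S_m^I}\alpha=\sum_{(\kappa_i)_{i\in I}}\Big\langle\bigotimes_{i\in I}\kappa_i,\varepsilon\Big\rangle\bigodot_{i\in I}s_{\kappa_i}s_{\beta_i},
\end{equation}
where the $\kappa_i$ run through the partitions of $k$. We claim that $|I|=2$ and $l=0$.

Suppose that $|I|\geq3$, and let $\kappa\vdash k$ have at least four removable boxes. By the branching rule, $\kappa\otimes\kappa$ contains $(k-1,1)$ at least three times. Take
$$(\kappa_i)_{i\in I}=\big(\kappa,\ \kappa\otimes\varepsilon,\ (k-1,1),\ (k),\ldots,(k)\big).$$
Then the word $(\kappa_i+\beta_i)_{i\in I}$, where partitions are added part by part, has multiplicity at least $3$ in \eqref{diag}. Two choices of $\kappa$, completed with the same word of $\Phi_\alpha$, give two distinct words of multiplicity at least $3$ in $\Phi$. They agree in some position, so they are not both constant. This contradicts \eqref{three}.

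Suppose that $I=\{i,j\}$ and $l\geq1$, and let $\tau\vdash k+1$ have at least three removable boxes. Form $w_i$ by adding $l-1$ boxes to the first row or to the first column of $\tau$, according as $\beta_i$ is a row or a column. Form $w_j$ in the same way using $\beta_j$, starting from $\tau$ if $\varepsilon$ is trivial and from $\tau'$ otherwise. By Pieri's rules, every $\kappa_i$ obtained by removing a box from $\tau$ contributes to the multiplicity of $(w_i,w_j)$ in \eqref{diag}, which is therefore at least $3$. Since $d\geq3$, two choices of $\tau$ contradict \eqref{three} as before. The claim is proved.

So the blocks form a matching $\pi$, and for each of them \eqref{diag} is $\sum_\kappa\kappa\odot\kappa$ or $\sum_\kappa\kappa\odot\kappa'$. The second sum has no term with both letters in $Y$. Hence, by Lemma \ref{factor}, a word of $Y^d$ can occur in $\Phi$ only if it lies in $Y_\pi$, and its multiplicity does not depend on the common letter on a pair of $\pi$. By Lemma \ref{second} it does not depend on the other letters either.
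\end{proof}

\begin{proof}[Proof of Theorem \ref{wreath}]
By Proposition \ref{matching} and \eqref{resB}, there is a list of matchings, with repetitions allowed, such that every $w\in Y^d$ lies in $Y_\pi$ for exactly $\st(w)$ members $\pi$ of the list. Taking $w$ constant, we see that the list has $d$ members.

Let $Y=\{\lambda,\mu,\nu\}$. The word with $\mu$ in position $i$ and $\lambda$ elsewhere is not periodic. So every position is unmatched in exactly one member of the list. The word with $\mu$ in position $i$, $\nu$ in position $j$ and $\lambda$ elsewhere is not periodic either. So any two positions are unmatched in the same member. It follows that one member is the empty matching and that the other $d-1$ are perfect matchings. In particular $d=4$.

The empty matching accounts for all the words which are not periodic. So for the other three members $Y_\pi$ consists of periodic words, which forces $\pi=\{\{1,3\},\{2,4\}\}$. Then $w=(\lambda,\mu,\lambda,\mu)$ lies in $Y_\pi$ for all four members, while $\st(w)=2$. This contradiction completes the proof.
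\end{proof}

\end{document}
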